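\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\cx}{\le_{cx}}

\title{\bf A commutation principle for martingales and online optimization in Euclidean Jordan algebras and normal decomposition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

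\begin{document}
\maketitle

\begin{abstract}
The commutation principles of Ram\'irez, Seeger, and Sossa and of Gowda and Jeong concern a single optimization problem over an invariant set in a Euclidean Jordan algebra. We prove a commutation principle for sequences. Every martingale in the algebra is dominated, for all invariant convex functions at once, by a martingale of mutually commuting elements whose steps are larger by at most an absolute factor. It follows that, for every horizon, the minimax regret of online linear optimization over an invariant convex set, against a centrally symmetric invariant set of losses, is within an absolute factor of the regret of the diagonal problem. Martingale type inequalities and mirror maps transfer in the same way. The domination theorem also holds in every finite dimensional normal decomposition system.
\end{abstract}

\noindent{\bf Key Words:} Euclidean Jordan algebra, weakly spectral sets/functions, commutation principle, normal decomposition system, majorization, martingale, online optimization.

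\medskip
\noindent{\bf AMS Subject Classification:} 17C20, 15A42, 60G42, 68Q32, 90C25.

\section{Introduction}

Let $\V$ be a Euclidean Jordan algebra of rank $n$ \cite{fk}, and let $\A\cong\R^n$ be the span of a fixed Jordan frame. The elements of $\A$ operator commute with one another; in a matrix algebra they are the diagonal matrices. A set or function on $\V$ is {\it weakly spectral} if it is invariant under the automorphism group $\Aut(\V)$. This includes all spectral sets and functions. Gowda and Jeong \cite{gj}, extending a theorem of Ram\'irez, Seeger, and Sossa \cite{rss}, proved the following.

\begin{theorem}
Let $\Omega\subseteq\V$ and $F:\V\to\R$ be weakly spectral, and let $\Theta$ be Fr\'echet differentiable. Then every local minimizer $a$ of $\Theta+F$ on $\Omega$ operator commutes with $\Theta'(a)$.
\end{theorem}

Results of this kind (see also \cite{gowda,gs}) explain why the optimization of {\it one} linear function over a spectral set is a problem in $\R^n$. In stochastic and online optimization one meets a sequence of linear functions, each chosen in response to the past, and they have no Jordan frame in common. Can the lack of commutativity make the problem harder? Warmuth \cite{warmuth} raised this question under the name {\it free matrix lunch}, having observed that several matrix algorithms satisfy the same bounds as their vector versions.

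Positive answers are known for particular geometries. Entropy and exponential potentials cover density matrices, their analogs in symmetric cones, and the largest eigenvalue \cite{wk,clpv,tropp}. The Schatten norms are covered by \cite{tj74,bcl,jn,kst}, and convexity and cotype properties of more general unitary ideals are studied in \cite{gtj,tj84}. The results closest in form to ours are the theorem of Kallenberg and Sztencel \cite{ks}, which replaces a martingale in a Hilbert space by one in the plane, and Hein\"avaara's commutative model for trace functions of two matrices \cite{heinavaara}. A transfer theorem for a different property, self-concordance, was obtained recently in \cite{ps}. We know of no earlier result for arbitrary invariant convex sets and sequences of arbitrary length.

Our main theorem shows that noncommutativity costs at most an absolute constant. All martingales in its statement start at $0$ and live on finite probability spaces.

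\begin{theorem}\label{main}
Put $C=150000$. Let $(M_t)_{t=0}^T$ be a $\V$-valued martingale with differences $D_t$, on a probability space with $\sigma$-field $\F$. On an extension of this space there is an $\A$-valued martingale $(m_t)_{t=0}^T$, with its own filtration and with differences $d_t$, such that
\begin{itemize}
\item[$(i)$] $d_t\in C\,\conv\{\pm\phi(D_t):\phi\in\Aut(\V)\}$ for all $t$, at every sample point;
\item[$(ii)$] $F(M_T)\le \E\,[F(m_T)\mid\F]$ for every convex weakly spectral $F:\V\to\R$.
\end{itemize}
\end{theorem}

The constant does not depend on $\V$, $T$, or $F$. By $(i)$, $\|d_t\|\le C\|D_t\|$ for every weakly spectral norm. Thus bounds for $\E F(M_T)$ in terms of such norms of the steps need only be proved in $\R^n$.

To state the main application, let $\Omega$ and $Y$ be nonempty compact convex sets. In round $t=1,\dots,T$, a learner chooses $x_t\in\Omega$ and then an adversary chooses $\ell_t\in Y$. The learner's {\it regret} is
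$$\sum_t\ip{\ell_t}{x_t}-\min_{x\in\Omega}\sum_t\ip{\ell_t}{x}.$$
Let $R_T(\Omega,Y)$ be the infimum, over the learner's strategies, of the worst-case regret.

\begin{theorem}\label{regret}
If $\Omega$ and $Y$ are weakly spectral in $\V$ and $Y=-Y$, then for every $T$,
$$R_T(\Omega\cap\A,\,Y\cap\A)\ \le\ R_T(\Omega,Y)\ \le\ 2C\,R_T(\Omega\cap\A,\,Y\cap\A).$$
\end{theorem}

Up to an absolute factor, this answers Warmuth's question for all linear problems with a centrally symmetric set of losses. Corollary \ref{mirror} below is the corresponding statement for mirror maps.

The principle also holds in the normal decomposition systems of Lewis \cite{lewis}, and in particular for singular values of rectangular matrices.

\begin{theorem}\label{nds}
There is an absolute constant $C'$ with the following property. Let $(X,\G,\gamma)$ be a finite dimensional normal decomposition system. Then Theorem \ref{main} holds with $\V$, $\A$, $\Aut(\V)$, $C$ replaced by $X$, $\operatorname{span}\gamma(X)$, $\G$, $C'$, and with ``weakly spectral'' replaced by ``$\G$-invariant''.
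\end{theorem}

The proof separates the motion of the eigenvalues of $M_t$ into two parts. The diagonal parts of the steps produce a martingale in $\R^n$. The off-diagonal parts push the eigenvalues apart, and the main work is to reproduce this drift with a commuting martingale.

Section 2 fixes notation. Section 3 treats the off-diagonal drift. Theorems \ref{main} and \ref{regret} are proved in Section 4, and Theorem \ref{nds} in Section 5. The Appendix contains two elementary probabilistic lemmas.

\section{Preliminaries}

\subsection{Euclidean Jordan algebras}

We use the trace inner product, and write $e$ for the unit, $\V_+$ for the cone of squares, $L_a x=a\circ x$, and $P(a)=2L_a^2-L_{a^2}$. We write $x\ge y$ if $x-y\in\V_+$, and $x>0$ if $x$ is interior to $\V_+$. The following facts are in \cite{fk}, Chapters II--IV.
\begin{itemize}
\item The cone $\V_+$ is self-dual. The map $P(a)$ is self-adjoint, preserves $\V_+$, and sends $e$ to $a^2$. For invertible $a$ and $x$, $(P(a)x)^{-1}=P(a^{-1})x^{-1}$. If $a^2=e$, then $P(a)$ is an automorphism.
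\item A Jordan frame $c=(c_1,\dots,c_n)$ gives an orthogonal Peirce decomposition $x=\sum_{i\le j}x_{ij}$ with $x_{ii}=\ip{x}{c_i}c_i$. If $a=\sum a_ic_i$, then $L_a$ multiplies $x_{ij}$ by $(a_i+a_j)/2$, and $P(a)$ multiplies it by $a_ia_j$. In particular, with $x_{ji}=x_{ij}$,
\begin{equation}\label{peirce}
\ip{c_i}{x^2}=\|x_{ii}\|^2+\tfrac12\sum_{j\ne i}\|x_{ij}\|^2.
\end{equation}
\item In a simple algebra, any ordered Jordan frame can be mapped to any other by an automorphism.
\end{itemize}
We denote the {\it off-diagonal part} of $x$ in the frame $c$ by $x^c:=x-\sum_i\ip{x}{c_i}c_i$.

Write $\V$ as a product of simple algebras, and list Jordan frames factor by factor. This splits the coordinates of $\A=\R^n$ into blocks. Let $W$ be the group of permutations that preserve each block. We let $u\dn$ be the vector obtained by sorting each block of $u$ in decreasing order, and we let $\lambda(x)=\lambda(x)\dn$ list the eigenvalues of $x$ in the same way. A weakly spectral function $F$ satisfies $F(x)=F(\lambda(x))$, and its restriction to $\A$ is $W$-invariant.

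\subsection{Majorization and martingales}

We write $u\prec v$ if $u\in\conv(Wv)$. Equivalently \cite{moa}, in each block the partial sums of $u\dn$ are at most those of $v\dn$, and the total sums agree. Hence $\prec$ is preserved under sums and averages of sorted vectors. For two frames of a simple algebra the matrix $[\ip{c_i}{c_j'}]$ is doubly stochastic. This gives the inequalities of Schur and Ky Fan:
\begin{equation}\label{fan}
\big(\ip{x}{c_i}\big)_{i}\prec\lambda(x),\qquad \lambda(x+y)\prec\lambda(x)+\lambda(y).
\end{equation}
For $u,v\in\R^k_+$, regarded as a single block, $u\prec_w v$ means that the sum of the $j$ largest entries of $u$ is at most that of $v$, for all $j$.

Martingales with values in $\V$, $X$, or $\R^k$ start at $0$ and are defined on finite probability spaces. The initial $\sigma$-field need not be trivial, so a martingale may be selected at random at time $0$.

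Given $y=(y_1,\dots,y_T)$ with $y_t\in\R^k_+$, an $\R^k$-valued martingale is {\it $y$-admissible} if its differences satisfy $|d_t|\prec_w y_t$. For a decreasing $w\in\R^k_+$, put
$$\|u\|_w:=\ip{w}{|u|\dn},\qquad \val(w,y):=\sup\{\E\|m_T\|_w: m\text{ is $y$-admissible}\}.$$
The function $\|\cdot\|_w$ is a seminorm, and it is monotone with respect to $\prec_w$.

For integrable laws on $\R$, $\mu\cx\nu$ means that $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi$. It suffices to check that the means agree and that this holds for $\varphi(x)=(x-u)_+$, $u\in\R$. By Strassen's theorem \cite{strassen}, if $\mu\cx\nu$, then there is a Markov kernel that carries $\mu$ to $\nu$ and has mean $x$ when started at $x$.

\section{Off-diagonal sequences}

\begin{definition}
Let $D_1,\dots,D_T\in\V$. Vectors $z_0=0,z_1,\dots,z_T$ in $\R^n$ form an {\it off-diagonal sequence} for $(D_t)$ if for each $t$ there is a Jordan frame $c$, depending on $t$, such that
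$$z_t=\lambda\Big(\sum_i z_{t-1,i}\,c_i+D_t^c\Big).$$
\end{definition}

There is no randomness in this definition. Note that each block of $z_t$ has sum zero. {\it In the rest of this section $\V$ is simple.} We shall prove the following.

\begin{theorem}\label{drift}
Let $(z_t)$ be an off-diagonal sequence for $(D_t)$. There is an $\R^n$-valued martingale $\eta$ such that
$$\eta_t-\eta_{t-1}\prec\lambda(D_t)+\lambda(-D_t)\ \ \text{for all }t,\qquad z_T\prec 37100\,\E\,\eta_T\dn .$$
\end{theorem}

For $u\in\R^n_+$, let $\mu(u)$ be the law of $\theta u_I$, where $\theta$ is uniform on $[0,1]$ and $I$ is independent and uniform on $\{1,\dots,n\}$. Since $x\mapsto\E\varphi(\theta x)$ is convex when $\varphi$ is, $u\prec v$ implies $\mu(u)\cx\mu(v)$.

The next lemma replaces a step from $a$ to $a\pm\Delta$ in $\V$ by a step on the real line. The factor $\theta$ is essential: it allows rare jumps from one eigenvalue to another to be exchanged for frequent small steps. The element $\Gamma$ in the proof is the symmetric logarithmic derivative of quantum estimation theory \cite{helstrom}.

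\begin{lemma}\label{step}
Let $a\pm\Delta>0$ in $\V$. Let $D\in\V$ have eigenvalues $\delta_1,\dots,\delta_n$, and put $\delta_0=0$. There are random variables $Z\ge0$, $s\ge0$, and $r\in\{0,1,\dots,n\}$ such that, with $\varepsilon$ an independent random sign,
\begin{itemize}
\item[$(a)$] $Z$ has law $\mu(\lambda(a))$, and $\Pb(r=j)\le1/n$ for $j\ge1$;
\item[$(b)$] the law of $Z+\varepsilon s$ is $\cx\frac12\mu(\lambda(a+\Delta))+\frac12\mu(\lambda(a-\Delta))$;
\item[$(c)$] $\E\,[\,s\,|\delta_r|\,]\ge\ip{D}{\Delta}/(42n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=\sum a_ic_i$ and $D=\sum\delta_jf_j$ with Jordan frames $c$ and $f$. Peirce components refer to $c$. Define
$$\Gamma:=2\int_0^\infty P(\exp(-ta))\Delta\,dt,\qquad\text{so that}\qquad \Gamma_{ij}=\frac{2\Delta_{ij}}{a_i+a_j},\quad a\circ\Gamma=\Delta.$$
The same integral with $a$ in place of $\Delta$ equals $e$. As $-a\le\Delta\le a$, we get $-e\le\Gamma\le e$, and so $\Gamma^2\le e$. Put $g_i:=\ip{c_i}{\Gamma^2}\le1$ and
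$$p_{ij}:=\ip{f_j}{c_i},\qquad q_{ij}:=\ip{f_j}{P(\Gamma)c_i},\qquad b_{ij}:=\ip{f_j}{\Gamma\circ c_i}.$$
For all real $t$ we have $p_{ij}+2tb_{ij}+t^2q_{ij}=\ip{f_j}{P(e+t\Gamma)c_i}\ge0$. Hence $p_{ij},q_{ij}\ge0$ and $b_{ij}^2\le p_{ij}q_{ij}$. Also, $\sum_jq_{ij}=g_i$ and $\sum_iq_{ij}=\ip{f_j}{\Gamma^2}\le1$.

Therefore $\pi_{ij}:=(p_{ij}+q_{ij})/2$ has row and column sums at most one. Put $h_{ij}:=|b_{ij}|/\pi_{ij}$, with $0/0=0$, and put $h_{i0}:=0$. Then
\begin{equation}\label{hbound}
0\le h_{ij}\le1,\qquad \sum_{j\ge1}\pi_{ij}h_{ij}^2\le\sum_j\frac{2p_{ij}q_{ij}}{p_{ij}+q_{ij}}\le2g_i.
\end{equation}

Choose $i$ uniformly. Given $i$, let $r=j$ with probability $\pi_{ij}$, and let $r=0$ with the remaining probability. With $\theta$ independent and uniform on $[0,1]$, set
$$Z:=\theta a_i,\qquad s:=\tfrac1{14}\,a_i\,h_{ir}\,{\bf 1}_{[1/3,\,2/3]}(\theta).$$
Then $(a)$ holds. Item $(c)$ follows from
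$$42n\,\E[s|\delta_r|]=\sum_{i,j}a_i|b_{ij}||\delta_j|\ge\ip{D}{a\circ\Gamma}=\ip{D}{\Delta}.$$

To prove $(b)$, fix $i$. Write $a\pm\Delta=\sum_j\alpha_j^\pm f_j^\pm$ with Jordan frames $f^\pm$. Let $S_i$ be a random variable that takes the value $\alpha^\pm_j/a_i$ with weight $\frac12\ip{c_i}{f_j^\pm}$. Then $S_i>0$ and $\E S_i=1$.

Put $B:=a+a_ie$ and $K:=P(B^{-1/2})\Delta$. Then $B\pm\Delta=P(B^{1/2})(e\pm K)$ and $e\pm K>0$. Since $P(B^{-1/2})c_i=c_i/(2a_i)$,
$$\E\frac1{1+S_i}=\frac{a_i}2\sum_\pm\ip{c_i}{(B\pm\Delta)^{-1}}=\tfrac12\ip{c_i}{(e-K^2)^{-1}}\ge\tfrac12+\tfrac12\ip{c_i}{K^2}.$$
Now $K_{ij}=\Delta_{ij}/\sqrt{2a_i(a_i+a_j)}$, so $\|K_{ij}\|^2\ge\|\Gamma_{ij}\|^2/8$ for every $j$. By (\ref{peirce}), $\ip{c_i}{K^2}\ge g_i/8$. The identity
$$\frac1{1+S}=\frac12-\frac{S-1}4+\frac{(S-1)^2}{4(1+S)}$$
then yields
$$\E\,\frac{(S_i-1)^2}{1+S_i}\ge\frac{g_i}4.$$
By this inequality, (\ref{hbound}), and Lemma \ref{order} in the Appendix, the law of $Z+\varepsilon s$ given $i$ is $\cx$ the law of $\theta a_iS_i$, with $\theta$ independent of $S_i$. Averaging over $i$ gives $(b)$, because $\sum_i\ip{c_i}{f_j^\pm}=1$.
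\end{proof}

\begin{proposition}\label{core}
Let $(z_t)$ be an off-diagonal sequence for $(D_t)$. Let $\tau_1,\dots,\tau_T$ be real numbers, and put $y_t:=|\lambda(D_t-\tau_te)|$. For every decreasing $w\in\R^n_+$,
$$\ip{w}{z_T}\le5300\,\val(w,y).$$
\end{proposition}

\begin{proof}
Both sides are continuous in $w$, so we may assume that all entries of $w$ are positive.

\medskip
\noindent{\bf Step 1: A backward recursion.} Put $w_T=w$. Suppose that a positive decreasing vector $w_t$ has been defined. Let $c$ be the frame used at time $t$, and write
$$\sum_iz_{t-1,i}\,c_i+D_t^c=\sum_iz_{t,i}\,c_i',\qquad a':=\sum_iw_{t,i}\,c_i',$$
where $c'$ is a Jordan frame. Let $w_{t-1}$ be the decreasing rearrangement of $(\ip{a'}{c_i})_i$. Pairing the first equation with $a'$ and using the rearrangement inequality, we get
$$\ip{w_t}{z_t}\le\ip{w_{t-1}}{z_{t-1}}+\ip{(a')^c}{D_t}.$$

For $\sigma=\sum\pm c_i$ with independent random signs, the mean of $a'-P(\sigma)a'$ is $(a')^c$. Fix signs for which $\ip{a'-P(\sigma)a'}{D_t}\ge\ip{(a')^c}{D_t}$, and put
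$$a_t:=\tfrac12\big(a'+P(\sigma)a'\big),\qquad\Delta_t:=\tfrac12\big(a'-P(\sigma)a'\big).$$
The elements $a_t$ and $a'$ have the same diagonal in the frame $c$, and $P(\sigma)$ is an automorphism. Hence
\begin{equation}\label{back}
w_{t-1}\prec\lambda(a_t),\qquad\lambda(a_t\pm\Delta_t)=w_t,\qquad\ip{w}{z_T}\le2\sum_t\ip{\Delta_t}{D_t}.
\end{equation}
Since $\tr\Delta_t=0$, the last sum is unchanged when $D_t$ is replaced by $D_t-\tau_te$.

\medskip
\noindent{\bf Step 2: A martingale on the line.} Apply Lemma \ref{step} to $a_t$, $\Delta_t$, and $D_t-\tau_te$. Start a real process with law $\mu(w_0)$. In round $t$, when its law is $\mu(w_{t-1})$, perform the following three moves with fresh randomness.
\begin{itemize}
\item Move by a Strassen kernel to a point with law $\mu(\lambda(a_t))$.
\item Draw $(s_t,r_t)$ from the conditional law of $(s,r)$ given that $Z$ equals the current point. Then draw a sign $\varepsilon_t$ and add $\varepsilon_ts_t$.
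\item Move by a Strassen kernel to a point with law $\mu(w_t)$.
\end{itemize}
The kernels exist by (\ref{back}) and Lemma \ref{step}$(b)$. Every move has conditional mean zero. Hence the final position $Z^*$ satisfies
\begin{equation}\label{sign}
\E\,[Z^*\varepsilon_t\mid\text{everything drawn before }\varepsilon_t]=s_t.
\end{equation}
As $Z^*$ has law $\mu(w)$, we may finally draw a uniformly distributed index $I$ such that $0\le Z^*\le w_I$.

\medskip
\noindent{\bf Step 3: A martingale in $\R^n$.} Run $n$ independent copies of this process, marked by superscripts $i$. Let $\chi_t^i=1$ if $r_t^j\ne r_t^i$ for all $j\ne i$, and let $\chi^i_t=0$ otherwise. (This is contention resolution in the sense of \cite{cvz}.) With $y_{t,0}:=0$, define
$$m_t^i:=\sum_{k\le t}\chi_k^i\,\varepsilon_k^i\,y_{k,r_k^i}\qquad(i=1,\dots,n).$$
Then $m$ is a martingale with finitely many values. Each entry of $y_t$ is used by at most one coordinate, so $m$ is $y$-admissible.

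By Lemma \ref{step}$(a)$, given the whole $i$th copy and $r_t^i\ne0$, the probability that $\chi_t^i=1$ is at least $(1-1/n)^{n-1}\ge1/3$. Using (\ref{sign}), Lemma \ref{step}$(c)$, and (\ref{back}), we obtain
\begin{equation}\label{lower}
\sum_i\E\,[Z^{*i}m_T^i]=\sum_{i,t}\E\,[\chi^i_t\,s_t^i\,y_{t,r_t^i}]\ge\frac1{126}\sum_t\ip{\Delta_t}{D_t}\ge\frac{\ip{w}{z_T}}{252}.
\end{equation}

It remains to bound the left side from above. Let $N_k:=\#\{i:I^i\le k\}$ and $\kappa:=\max_kN_k/k$. Note that $\kappa\ge N_n/n=1$. The sum of any $N_k$ entries of $|m_T|$ is at most $\kappa$ times the sum of its $k$ largest entries. Since $w$ is a nonnegative combination of the indicator vectors of the sets $\{1,\dots,k\}$,
$$\sum_iZ^{*i}m_T^i\le\sum_iw_{I^i}|m_T^i|\le\kappa\,\|m_T\|_w.$$
The indices $I^i$ are independent and uniform, so $N_n/n,\ N_{n-1}/(n-1),\dots,N_1$ is a martingale. Doob's inequality gives $\E\kappa^2\le4\,\E N_1^2\le8$. By Lemma \ref{moment} in the Appendix, $\E\|m_T\|_w^2\le54\val(w,y)^2$.

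By the Cauchy--Schwarz inequality, the left side of (\ref{lower}) is at most $\sqrt{432}\,\val(w,y)\le21\val(w,y)$. As $252\cdot21\le5300$, the proof is complete.
\end{proof}

\noindent{\bf Proof of Theorem \ref{drift}.}
We may assume that $z_T\ne0$, so that $n\ge2$. Put $p=\lfloor n/2\rfloor$. The vectors
$$z_T+(-z_T)\dn\qquad\text{and}\qquad\lambda(D_t)+\lambda(-D_t)$$
are decreasing, and they change sign when the order of their entries is reversed. Let $\hat z$ and $\hat y_t$ in $\R^p_+$ consist of their first $p$ entries.

Take $\tau_t$ to be a median of the eigenvalues of $D_t$, and let $y_t$ be as in Proposition \ref{core}. Then $y_{t,i}+y_{t,n+1-i}=\hat y_{t,i}$ for $i\le p$, and the middle entry of $y_t$ vanishes when $n$ is odd. Thus $y_t\prec_w(\hat y_t,0)$. So any set of at most $p$ coordinates of a $y$-admissible martingale, padded with zeros, is $\hat y$-admissible. As $n\le3p$, the triangle inequality gives
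$$\val((w,0),y)\le3\val(w,\hat y)\qquad\text{for all decreasing }w\in\R^p_+.$$

Reversing the frames shows that $(-z_t)\dn$ is an off-diagonal sequence for $(-D_t)$. Applying Proposition \ref{core} to both sequences and adding, we get
$$\ip{w}{\hat z}\le6\cdot5300\,\val(w,\hat y)\qquad\text{for all decreasing }w\in\R^p_+.$$

The vectors $\E|m_T|\dn$, with $m$ a $\hat y$-admissible martingale, form a bounded set. This set is convex because $m$ can be selected at random at time $0$. By the minimax theorem, its closure contains a vector $u$ with $\hat z\prec_w6\cdot5300\,u$. Since $\hat z\ne0$, all partial sums of $u$ are positive. Hence some $\hat y$-admissible $m$ satisfies
$$\hat z\prec_w7\cdot5300\;\E|m_T|\dn.$$

Put $\eta:=(m,-m)$, with an extra zero coordinate if $n$ is odd. Observe that $|u|\prec_w|v|$ implies $(u,-u)\prec(v,-v)$, with or without the extra zero. This gives the required bound on the differences of $\eta$, and also $z_T+(-z_T)\dn\prec37100\,\E\eta_T\dn$. Finally, $z_T$ has sum zero, so $0\prec(-z_T)\dn$ and $z_T\prec z_T+(-z_T)\dn$.
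\hfill$\qed$

\section{Commuting martingales}

We return to a general algebra $\V$. The following lemma separates the diagonal and off-diagonal contributions of a martingale.

\begin{lemma}\label{split}
Let $M$ be as in Theorem \ref{main}. On an extension of the probability space there are an $\R^n$-valued martingale $\xi$ and random vectors $z_0,\dots,z_T$ such that $\xi_t-\xi_{t-1}\prec\lambda(D_t)$, the vectors $z_t$ form an off-diagonal sequence for $(D_t)$ at each sample point, and
$$\lambda(M_T)\prec\E\,[\,\xi_T\dn+z_T\mid\F\,].$$
\end{lemma}

\begin{proof}
We construct $\xi_t$, $z_t$, and random Jordan frames $c^{(t)}$ recursively, and put
$$N_t:=\sum_i(\xi_t\dn+z_t)_i\,c_i^{(t)}.$$
Let $\xi_0=z_0=0$, and let $c^{(0)}$ be any frame. Given stage $t-1$, write $c=c^{(t-1)}$ and $\delta=(\ip{D_t}{c_i})_i$. Choose $\rho\in W$, as a function of $\xi_{t-1}$, with $\xi_{t-1}=\rho\,\xi_{t-1}\dn$. Define
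$$\xi_t:=\xi_{t-1}+\rho\,\delta,\qquad z_t:=\lambda\Big(\sum_iz_{t-1,i}\,c_i+D_t^c\Big).$$
By (\ref{fan}), $\rho\,\delta\prec\lambda(D_t)$. Moreover,
$$N_{t-1}+D_t=\sum_i(\xi_{t-1}\dn+\delta)_i\,c_i+\Big(\sum_iz_{t-1,i}\,c_i+D_t^c\Big),$$
and so (\ref{fan}) gives $\lambda(N_{t-1}+D_t)\prec\xi_t\dn+z_t$.

Consequently, $N_{t-1}+D_t$ is a convex combination of elements $\sum_i(\xi_t\dn+z_t)_i\,c_i'$, where $c'$ runs over the reorderings by $W$ of a Jordan frame of $N_{t-1}+D_t$. Draw $c^{(t)}$ from these frames according to the weights of this combination, using fresh randomness.

The law of this draw depends only on $D_1,\dots,D_t$ and the earlier draws. Hence $M$ remains a martingale when the draws are added to its filtration. Since $c$ and $\rho$ are known at time $t-1$, $\xi$ is a martingale as well.

By construction, $\E[N_t-N_{t-1}\mid\F]=D_t$, so $M_T=\E[N_T\mid\F]$. By (\ref{fan}) again,
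$$\lambda(M_T)\prec\E[\lambda(N_T)\mid\F]=\E[\xi_T\dn+z_T\mid\F].\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Take $\xi$ and $z$ from Lemma \ref{split}. At each sample point $\omega$ of the extended space, apply Theorem \ref{drift} in each simple factor, and run the resulting martingales independently. This produces an $\R^n$-valued martingale $\eta^\omega$ with $z_T(\omega)\prec37100\,\E(\eta_T^\omega)\dn$. Its differences lie in $2\conv(\pm W\lambda(D_t(\omega)))$, because $\lambda(-D_t)\in-W\lambda(D_t)$.

At time $0$, toss an independent fair coin. On heads, let $m:=2\xi$, with the filtration of Lemma \ref{split}. On tails, reveal $\omega$ at time $0$ and let $m:=74200\,\eta^\omega$. Then $m$ is a martingale, and its differences lie in $C\conv(\pm W\lambda(D_t))$. This proves $(i)$. Furthermore,
\begin{equation}\label{dom}
\lambda(M_T)\prec\E\,[\,\xi_T\dn+z_T\mid\F\,]\prec\E\,[\,\xi_T\dn+37100\,(\eta_T^\omega)\dn\mid\F\,]=\E\,[\,m_T\dn\mid\F\,].
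\end{equation}
A convex $W$-invariant function is monotone with respect to $\prec$. So $(ii)$ follows from (\ref{dom}) and Jensen's inequality.
\hfill$\qed$

\medskip
\noindent{\bf Remarks. (1)} We have not tried to optimize $C$, but it cannot be less than $\sqrt2$. In the algebra of real symmetric $2\times2$ matrices, take
$$D_1=\varepsilon_1\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad D_2=\varepsilon_2\begin{bmatrix}0&1\\1&0\end{bmatrix},$$
with independent random signs. The largest eigenvalue of $M_2$ is $\sqrt2$. Condition $(i)$ forces $d_t=(u_t,-u_t)$ with $|u_t|\le C$, and then $\E|u_1+u_2|\le C$.

\smallskip
\noindent{\bf (2)} Let $\|\cdot\|$ and $\|\cdot\|'$ be weakly spectral norms, and let $p\ge1$. Suppose that
$$\E\|m_T\|^p\le L^p\sum_t\E(\|d_t\|')^p$$
for all $\A$-valued martingales. By Theorem \ref{main}, the same inequality holds for all $\V$-valued martingales, with $CL$ in place of $L$. In particular, the martingale type constants of a weakly spectral norm exceed those of its restriction to $\A$ by at most the factor $C$.

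\medskip
\noindent{\bf Proof of Theorem \ref{regret}.}
Let $h(v):=\max_{x\in\Omega}\ip{v}{x}$. Let $\mathcal M(\Omega,Y)$ be the supremum of $\E h(M_T)$ over martingales with differences in $Y$. We first show that
\begin{equation}\label{minimax}
\mathcal M(\Omega,Y)\le R_T(\Omega,Y)\le2\mathcal M(\Omega,Y).
\end{equation}
This is known \cite{aabr,rst} and uses no invariance; we include the short argument.

If the adversary plays $\ell_t=-D_t$, then every strategy has expected regret $\E h(M_T)$. This gives the first inequality.

For the second, let $u_t(v)$ be the supremum of $\E h(v+D_{t+1}+\dots+D_T)$ over martingale differences in $2Y$. Note that $u_t(v-b)\le u_t(v)+h(-b)$ for all $b$. If $\ell$ is a finitely valued random element of $Y$ with mean $b$, then $b-\ell\in2Y$, and
$$\min_{x\in\Omega}\E\big[\ip{\ell}{x}+u_t(v-\ell)\big]=-h(-b)+\E u_t(v-\ell)\le\E u_t(v+b-\ell)\le u_{t-1}(v).$$
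By the minimax theorem, there is an $x\in\Omega$ with $\ip{\ell}{x}+u_t(v-\ell)\le u_{t-1}(v)$ for all $\ell\in Y$. The learner plays this $x$ for $v=-(\ell_1+\dots+\ell_{t-1})$. Summing over $t$ shows that the regret is at most $u_0(0)=2\mathcal M(\Omega,Y)$. This proves (\ref{minimax}).

By (\ref{fan}), the orthogonal projection onto $\A$ maps $\Omega$ into $\Omega\cap\A$. Projecting the learner's moves proves the left inequality of the theorem. It also shows that the restriction of $h$ to $\A$ is the support function of $\Omega\cap\A$.

Now $h$ is convex, weakly spectral, and positively homogeneous. If $D_t\in Y$, then $d_t/C\in Y\cap\A$ in Theorem \ref{main}. Hence $\mathcal M(\Omega,Y)\le C\,\mathcal M(\Omega\cap\A,Y\cap\A)$. Applying (\ref{minimax}) in $\V$ and in $\A$ gives the right inequality.
\hfill$\qed$

\medskip
The guarantees of mirror descent are determined by a uniformly convex function on the feasible set and by its range of values \cite{sst}. Given a norm and $q\ge2$, call $r:\Omega\to\R$ {\it $q$-uniformly convex} if, for each $x$ in the relative interior of $\Omega$, there is a $v$ such that
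$$r(x')\ge r(x)+\ip{v}{x'-x}+\tfrac1q\|x'-x\|^q\qquad\text{for all }x'\in\Omega.$$
The case $q=2$ is strong convexity. The proof below combines Theorem \ref{main} with Pisier's construction \cite{pisier}.

\begin{corollary}\label{mirror}
Let $\Omega$ be a compact convex weakly spectral set, and let $\|\cdot\|$ be a weakly spectral norm. Suppose that $\Omega\cap\A$ carries a $q$-uniformly convex function with values in $[0,\beta]$. Then $\Omega$ carries a weakly spectral $q$-uniformly convex function with values in $[0,C^q\beta]$.
\end{corollary}

\begin{proof}
Let $r$ be the given function, $\|\cdot\|_*$ the dual norm, and $1/p+1/q=1$. Let $h$ be as above.

Consider an $\A$-valued martingale $m$ and a random point $x$ in the relative interior of $\Omega\cap\A$. Let $x_t$ be the conditional mean of $x$ at time $t$. Uniform convexity gives $\sum_t\E\|x_t-x_{t-1}\|^q/q\le\beta$. Also, $\E\ip{m_T}{x}=\sum_t\E\ip{d_t}{x_t-x_{t-1}}$. Using Young's inequality and taking the supremum over $x$, we get
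$$\E h(m_T)\le\beta+\tfrac1p\sum_t\E\|d_t\|_*^p.$$
Apply this to $m/C^q$, where $m$ comes from Theorem \ref{main}. Since $p+q=pq$, every $\V$-valued martingale satisfies
$$\E h(M_T)\le C^q\beta+\tfrac1p\sum_t\E\|D_t\|_*^p.$$

Now define
$$U(v):=\sup\Big\{\E h(v+M_T)-\tfrac1p\sum_t\E\|D_t\|_*^p\Big\},$$
where the supremum is over all $T$ and all martingales. Then $U$ is convex and weakly spectral, and $h\le U\le h+C^q\beta$. So the conjugate $U^*$ has domain $\Omega$ and takes values in $[-C^q\beta,0]$ there.

Concatenation of martingales shows that $\E U(v+D)\le U(v)+\E\|D\|_*^p/p$ for every finitely valued $D$ with mean zero. Let $D=y$ with probability $\epsilon$, and $D=-\epsilon y/(1-\epsilon)$ otherwise. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain
$$U(v+y)\le U(v)+\ip{x}{y}+\tfrac1p\|y\|_*^p\qquad\text{for all }x\in\partial U(v)\text{ and }y\in\V.$$
For $x$ in the relative interior of $\Omega$, choose $v\in\partial U^*(x)$, so that $x\in\partial U(v)$. Taking conjugates in the last inequality gives
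$$U^*(x')\ge U^*(x)+\ip{v}{x'-x}+\tfrac1q\|x'-x\|^q.$$
Thus $U^*+C^q\beta$ has the required properties.
\end{proof}

\noindent{\bf Remark (3)} Theorem \ref{regret} and Corollary \ref{mirror} concern what can be achieved. We do not claim that the strategies and functions constructed in their proofs can be computed efficiently.

\section{Normal decomposition systems}

\begin{definition}[\cite{lewis}]
A triple $(X,\G,\gamma)$ is a {\it normal decomposition system} if $X$ is a real inner product space, $\G$ is a closed group of orthogonal transformations of $X$, and $\gamma:X\to X$ is a $\G$-invariant map such that $\gamma(x)\in\G x$ and $\ip{x}{y}\le\ip{\gamma(x)}{\gamma(y)}$ for all $x,y\in X$.
\end{definition}

We first recall the structure of such a system when $X$ is finite dimensional. Let $\G_0$ be the identity component of $\G$, and let $\A=\operatorname{span}\gamma(X)$. By Larotonda and Tam (\cite{lt}, Sections 2 and 3), $\A$ is orthogonal to the orbits through its points, and it is the normal space to some orbit at a point $v$. Maximizing $\ip{\cdot}{v}$ shows that $\A$ meets every $\G_0$-orbit. So $\G_0$ acts polarly.

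By Dadok's theorem (\cite{dadok}, Proposition 6), there are then orthogonal decompositions
$$X=X_0\oplus X_1\oplus\dots\oplus X_l,\qquad\A=X_0\oplus\A_1\oplus\dots\oplus\A_l$$
with the following properties. The group $\G_0$ fixes $X_0$ pointwise, and its orbits are products of orbits in the summands. For $b\ge1$, the orbits in $X_b$ are those of the isotropy representation of an irreducible symmetric space, and $\A_b$ is a Cartan subspace.

Let $\gamma_0$ send each point to the representative of its $\G_0$-orbit in a fixed closed Weyl chamber. The support function of the orbit of $x$ is then
$$h_x(v)=\ip{\gamma_0(x)}{\gamma_0(v)}.$$

By Cartan's classification (\cite{helgason}, Chapter X), each $X_b$ with $b\ge1$ is of one of the following three kinds, up to a scaling of the inner product. Here $\mathbb F$ denotes the real numbers, the complex numbers, or the quaternions.
\begin{itemize}
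\item[(A)] $X_b$ consists of the traceless Hermitian matrices over $\mathbb F$, and its orbits are determined by the eigenvalues.
\item[(B)] $\A_b=\R^r$ with $r>8$, and the Weyl group consists of all signed permutations, or of those with an even number of sign changes. Put $\sigma(x):=|\gamma_0(x)|\dn\in\R^r$. Then $X_b$ is a real space of matrices over $\mathbb F$ with at most $2r+1$ rows. The singular values of $x$ are the entries of $\sigma(x)$, each repeated once or twice, possibly followed by a zero. (The cases are rectangular matrices, complex symmetric matrices, real and complex skew-symmetric matrices, and quaternionic skew-Hermitian matrices.)
\item[(C)] $\dim\A_b\le8$. In this case put $r:=1$ and $\sigma(x):=\|x\|$, and regard $x$ as a real matrix with one row.
\end{itemize}

In cases (B) and (C) there is a linear map $j:\R^r\to\A_b$ with $\sigma(j(u))=|u|\dn$. There is also an absolute constant $\alpha>0$ such that
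\begin{equation}\label{support}
\alpha\ip{\sigma(x)}{\sigma(v)}\le h_x(v)\le\ip{\sigma(x)}{\sigma(v)}\qquad(x,v\in X_b).
\end{equation}
In case (B), $h_x(v)$ differs from $\ip{\sigma(x)}{\sigma(v)}$ at most in the sign of the smallest of the $r$ terms, so $\alpha=1/2$ works. In case (C) there are only finitely many Weyl groups. Each acts irreducibly and nontrivially, so $h_x(v)>0$ for unit vectors $x$ and $v$, and compactness gives $\alpha$.

\medskip
\noindent{\bf Proof of Theorem \ref{nds}.}
We lift $M$ to a Jordan algebra, apply Theorem \ref{main}, and return to $\A$.

\medskip
\noindent{\bf Step 1: Lifting.} Fix a summand of kind (B) or (C), and let $M_t$ and $D_t$ denote the components in it. They are matrices with $k\le3r$ rows. After adding zero columns, we may assume that they have at least $k$ columns.

Following the idea of \cite{ks}, we construct a martingale $\hat M$ of $k\times2k$ matrices with
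$$\hat M_t\hat M_t^*=M_tM_t^*\qquad\text{and}\qquad\hat D_t\hat D_t^*=D_tD_t^*.$$
Suppose that this has been done up to time $t-1$. By polar decomposition, $M_{t-1}=LJ^*$ and $\hat M_{t-1}=L\hat J^*$, where $L=(M_{t-1}M_{t-1}^*)^{1/2}$ and each of $J$, $\hat J$ has $k$ orthonormal columns. Let $\hat J'$ consist of $k$ orthonormal columns orthogonal to those of $\hat J$. With a fresh random sign $\varepsilon_t$, put
$$\hat D_t:=D_tJ\hat J^*+\varepsilon_t\big(D_t(I-JJ^*)D_t^*\big)^{1/2}\hat J'^*.$$
This has conditional mean zero. It satisfies $\hat D_t\hat D_t^*=D_tD_t^*$ and $\hat M_{t-1}\hat D_t^*=M_{t-1}D_t^*$, which completes the induction.

Replace $\hat M_t$ by the Hermitian matrix
$$\begin{bmatrix}0&\hat M_t\\ \hat M_t^*&0\end{bmatrix}$$
of order $3k\le9r$. Its nonzero eigenvalues are the nonzero singular values of $M_t$ and their negatives.

Do this in every summand of kind (B) or (C). Keep the components of kind (A), and regard $X_0$ as a product of copies of $\R$. We obtain one martingale in a product of simple Euclidean Jordan algebras. Let $m'$ be the martingale that Theorem \ref{main} associates with it. By the proof of that theorem, $m'$ satisfies (\ref{dom}), and its differences lie in $C$ times the convex hull of the $\pm W$-images of the eigenvalue vectors of the lifted steps.

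\medskip
\noindent{\bf Step 2: Returning to $\A$.} In $X_0$ and in the summands of kind (A), let $m$ agree with $m'$.

In a summand of kind (B) or (C), divide the corresponding block of $m'$ into nine groups of at most $r$ coordinates. Select one group uniformly and independently at time $0$. Let $u_t\in\R^r$ be nine times the selected part of $m'_t$, padded with zeros.

Each entry of $\sigma(D_t)$ occurs at most four times among the absolute values of the eigenvalues of the lifted step. This fact, (\ref{dom}), and the triangle inequality give
$$|u_t-u_{t-1}|\prec_w36C\,\sigma(D_t),\qquad\sigma(M_T)\prec_w\E\,[\,|u_T|\dn\mid\F\,].$$
Let $m_t:=j(u_t)/\alpha$ in this summand. By (\ref{support}),
\begin{equation}\label{blocks}
h_{\pm d_t}\le36C\alpha^{-2}\,h_{D_t},\qquad h_{M_T}\le\E\,[\,h_{m_T}\mid\F\,].
\end{equation}

\medskip
\noindent{\bf Step 3: Conclusion.} By (\ref{dom}), the second inequality in (\ref{blocks}) also holds in the remaining summands, and so it holds in $X$. It says that $M_T$ lies in the convex hull of the $\G_0$-orbit of $\E[\gamma_0(m_T)\mid\F]$. Jensen's inequality now gives $(ii)$.

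To prove $(i)$, write $d_t=d'+d''$, where $d''$ collects the components of kinds (B) and (C). For $b\ge1$, the convex hull of every orbit in $X_b$ contains $0$. Hence $d'\in C\conv(\pm\G_0D_t)$.

Let $D'$ be the part of $D_t$ in $X_0$ and in the summands of kind (A). By (\ref{blocks}), both of the points $D'\pm\alpha^2d''/(36C)$ lie in $\conv(\G_0D_t)$. Taking half of their difference, we get $d''\in36C\alpha^{-2}\conv(\pm\G_0D_t)$. Thus $(i)$ holds with $C'=C+36C\alpha^{-2}$.
\hfill$\qed$

\medskip
\noindent{\bf Remarks. (4)} In a finite dimensional normal decomposition system, the orthogonal projection onto $\A$ maps every convex $\G$-invariant set into itself (\cite{lt}, Section 3). Therefore Theorem \ref{regret} and Corollary \ref{mirror} hold in such a system, with the same proofs and with $C'$ in place of $C$.

\smallskip
\noindent{\bf (5)} Let $\lambda$ be the eigenvalue map of a hyperbolic polynomial of degree $n$. Suppose that $M_t=\sum_{k\le t}\varepsilon_kH_k$, where the $\varepsilon_k$ are independent signs and $H_k$ depends on the earlier signs. By the Lax conjecture, proved in \cite{lpr} from a theorem of Helton and Vinnikov, there are real symmetric $n\times n$ matrices $B_1,B_2$ with
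$$\lambda(s_1M_{t-1}+s_2H_t)=\lambda(s_1B_1+s_2B_2)\qquad\text{for all real }s_1,s_2.$$
Conjugating these pairs one after another produces a matrix martingale whose values and steps have the same eigenvalues as those of $M$. Hence (\ref{dom}) holds for $M$, with an $\R^n$-valued martingale whose differences lie in $C$ times the convex hull of the permutations of $\pm\lambda(H_t)$.

\section{Appendix}

We prove the two lemmas used in Section 3.

\begin{lemma}\label{order}
Let $S\ge0$ and $h\in[0,1]$ be random variables, and let $g\ge0$. Suppose that
$$\E S=1,\qquad\E\,\frac{(S-1)^2}{1+S}\ge\frac g4,\qquad\E h^2\le2g.$$
Let $\theta$ be uniform on $[0,1]$ and let $\varepsilon$ be a random sign, independent of each other and of $(S,h)$. Then the law of
$$\theta':=\theta+\tfrac1{14}\,\varepsilon h\,{\bf 1}_{[1/3,\,2/3]}(\theta)$$
is $\cx$ the law of $\theta S$.
\end{lemma}

\begin{proof}
The means agree. For $u\in\R$, put
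$$G_1(u):=\E(\theta'-u)_+-\E(\theta-u)_+,\qquad G_2(u):=\E(\theta S-u)_+-\E(\theta-u)_+.$$
We must show that $G_1\le G_2$. By Jensen's inequality, $G_2\ge0$.

For $\delta\ge0$,
$$\tfrac12\big[(x+\delta)_++(x-\delta)_+\big]-x_+=\tfrac12(\delta-|x|)_+,$$
and the integral of this function over $\R$ is $\delta^2/2$. Hence $G_1(u)=0$ outside $[1/4,3/4]$, and everywhere
$$G_1(u)\le\frac{\E h^2}{2\cdot14^2}\le\frac g{196}.$$

Now let $1/4\le u\le3/4$. For $x\ge0$, the function $\psi(x):=\E(\theta x-u)_+$ is convex. It equals $(x-u)^2/(2x)$ for $x\ge u$, and it vanishes for $x\le u$. Put
$$b(x):=\psi(x)-\psi(1)-\psi'(1)(x-1).$$
For $x\ge u$ we have $b(x)=u^2(x-1)^2/(2x)$. For $0\le x\le u$, convexity gives $b(x)\ge b(u)=u(1-u)^2/2$. Both $u^2/2$ and $u(1-u)^2/2$ are at least $3/128$. So in both cases
$$b(x)\ge\frac3{128}\,\frac{(x-1)^2}{1+x}.$$
Therefore $G_2(u)=\E\,b(S)\ge3g/512\ge g/196$.
\end{proof}

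\begin{lemma}\label{moment}
Every $y$-admissible martingale satisfies $\E\|m_T\|_w^2\le54\val(w,y)^2$.
\end{lemma}

\begin{proof}
Put $v=\val(w,y)$ and $m^*=\max_t\|m_t\|_w$. We may assume that $v>0$. The martingale with the single nonzero step $\pm y_t$ is admissible. Hence $\|d_t\|_w\le\|y_t\|_w\le v$.

For $s\ge0$, let $\tau$ be the first time at which $\|m_t\|_w>s$. When this time exists, $\|m_\tau\|_w\le s+v$. Condition on the history up to $\tau$. The process $m_t-m_{t\wedge\tau}$, stopped when its seminorm first exceeds $2v$, is again admissible. By Markov's inequality, its seminorm exceeds $2v$ with conditional probability at most $1/2$. Thus
$$\Pb(m^*>s+3v)\le\tfrac12\,\Pb(m^*>s).$$
It follows that $\Pb(m^*>3jv)\le2^{-j}$ for all integers $j\ge0$, and
$$\E(m^*)^2\le9v^2\sum_{j\ge0}(2j+1)2^{-j}=54v^2.\qedhere$$
\end{proof}

\end{document}
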